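\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]
\newenvironment{rem}{\begin{remk}\rm}{\end{remk}}
\newtheorem{exam}{Example}[section]
\newenvironment{ex}{\begin{exam}\rm}{\end{exam}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\noi{\noindent}

\begin{document}

\title{Long memory in the counts and in the intervals\\ of a stationary point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract}\ \
This paper compares long-range dependence of the counts of a stationary point process on the line with long-range dependence of its intervals. We prove that an interval law $F$ forces long-range count dependence if and only if $y^2F(y,\infty)$ is unbounded. Hence an infinite second moment is not sufficient, which answers a question of Kulik and Szekli (2001). When $F$ has finite variance, long memory always passes from intervals to counts if and only if $F$ has bounded support, and from counts to intervals if and only if the support is bounded away from zero. For every such $F$ we find all possible pairs of Hurst indices in $[1/2,1]^2$, and we show that the two indices coincide when one of them is below $1/2$. As an application, we obtain a necessary and sufficient condition for long-range count dependence of the output of a stable GI/GI/1 queue.

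\section{Introduction}

We study the relation between the two usual meanings of long memory for a stationary point process $N$ on the real line. The process is long-range count dependent (LRcD) if the variance of the number of points in $(0,t]$ is not $O(t)$. It is long-range interval dependent (LRiD) if, under the Palm distribution, the variance of the sum of $n$ consecutive intervals is not $O(n)$. Both notions were discussed by Daley and Vesilo \cite{DV97}, see also \cite[Chapter 12]{DVJ2}. The relation between them matters because models are often specified through intervals and observed through counts, as in queueing \cite{DV97,DV00}, in the analysis of spike trains \cite{J04} and in the study of transaction data \cite{DHSW}.

For renewal processes the situation is well understood. Such a process is LRcD exactly when its intervals have infinite variance, and then its Hurst index is $H=(3-\kappa)/2$, where $\kappa$ is the moment index of an interval (see Teugels \cite{T68} and Daley \cite{D99}). Daley, Rolski and Vesilo \cite{DRV} proved that $2H+\kappa\ge3$ for a general stationary process, so that $\kappa<2$ implies LRcD. Kulik and Szekli \cite{KS} showed that infinite variance implies LRcD when the intervals are associated. They left open the question whether infinite variance alone is sufficient.

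For intervals with finite variance, \cite{DRV} contains an example of a Wold process which is both LRcD and LRiD. Deo, Hurvich, Soulier and Wang \cite{DHSW} proved that the memory parameter of the intervals is inherited by the counts under three assumptions: a mixing condition, convergence of the normalized partial sums to a fractional Brownian motion, and uniform bounds on high moments of these sums. This approach covers important parametric models, but it does not apply when only the growth of the variance is known. To our knowledge, it has not been decided whether LRiD implies LRcD in general, nor which pairs of Hurst indices can occur.

We answer these questions for each prescribed interval law $F$, with no assumption on the dependence between the intervals. The law $F$ forces LRcD if and only if it is not in weak $L^2$ (Proposition~\ref{weak}), so the answer to the question of Kulik and Szekli is negative. For $F$ with finite variance, LRiD implies LRcD for all processes with interval law $F$ if and only if $F$ has bounded support, and the converse implication holds if and only if the support stays away from zero (Proposition~\ref{dich}). In particular, both implications fail for exponentially distributed intervals. The possible pairs of Hurst indices in $[1/2,1]^2$ are described by two explicit inequalities, which involve only the positive and negative moment indices of $F$ (Proposition~\ref{region}). All our counterexamples are regenerative and ergodic. The first phenomenon also occurs in a classical model: the output of a stable GI/GI/1 queue is LRcD if and only if the interarrival time has infinite variance or the service time is not in weak $L^2$ (Proposition~\ref{queue}).

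Section~\ref{sec:def} gives the definitions and expresses both variances through one function of two variables. Section~\ref{sec:comp} contains two comparison inequalities valid for every stationary process. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:block} describes the processes which show that they are sharp, and Section~\ref{sec:queue} treats the single-server queue. The proofs are deferred to Section~\ref{sec:app}.

\section{Count and interval dependence}\label{sec:def}

Let $N$ be a simple stationary point process on $\R$ which is a.s.\ nonempty and has finite intensity. We choose the unit of time so that the intensity is 1, and write $N(t):=N(0,t]$. Under the Palm distribution $\P_0$ there is a point at the origin, and the successive intervals $\{T_k,k\in\Z\}$ form a stationary sequence of positive variables with mean 1. Conversely, every such sequence determines a stationary point process. We refer to \cite[Chapter 1]{BB} for these facts and for the Campbell and inversion formulas. The common law $F$ of the $T_k$ is called the {\it interval law}. Thus, an interval law is any probability measure on $(0,\infty)$ with mean 1. Put $T:=T_1$, $S_n:=T_1+\dots+T_n$ and
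$$
v(t):=\E\big(N(t)-t\big)^2,\qquad w(n):=\E_0(S_n-n)^2 .
$$
As usual, only processes with $v(1)<\infty$ are considered; then $\sup_{s\le t}v(s)\le C(1+t^2)$. Below, $C$ and $c$ are positive constants which may change from line to line, $u_+:=\max(u,0)$, and $u\wedge u':=\min(u,u')$.

\begin{defn}
(i) $N$ is LRcD if $\limsup_{t\to\infty}v(t)/t=\infty$. The Hurst index of the counts is $H_N:=\inf\{h\ge0: v(t)=O(t^{2h})\}$.
\smallskip

\noi (ii) Let $\E_0T^2<\infty$. Then $N$ is LRiD if $\limsup_{n\to\infty}w(n)/n=\infty$. The Hurst index of the intervals is $H_T:=\inf\{h\ge0: w(n)=O(n^{2h})\}$.
\end{defn}

Both indices belong to $[0,1]$. The corresponding memory parameters are $d_N:=H_N-1/2$ and $d_T:=H_T-1/2$. We also need the moment indices
$$
\kappa:=\sup\{p\ge0:\E_0T^p<\infty\},\qquad \eta:=\sup\{p\ge0:\E_0T^{-p}<\infty\}.
$$

For real $s\ge0$ and integer $k\ge1$, define
$$
G(s,k):=\begin{cases}\E_0(s-S_k)_+,& s<k,\\ \E_0(S_k-s)_+,& s\ge k.\end{cases}
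$$
The next proposition says that $w$ is obtained by integrating $G$ over the first variable, and $v$, up to constants, by summing it over the second. The identities (\ref{PK}) are an integrated form of the classical Palm--Khinchin equations, see \cite[Section 3.4]{DVJ1}.

\begin{prop}\label{ident}
For all $s\ge0$ and $k\ge1$,
\begin{equation}\label{PK}
\E\big(N(s)-k\big)_+=\E_0(s-S_k)_+,\qquad \E\big(k-N(s)\big)_+=\E_0(S_k-s)_+ .
\end{equation}
Moreover,
\begin{equation}\label{lines}
w(k)=2\int_0^\infty G(s,k)\,\d s,\qquad \sum_{k\ge1}G(s,k)\ \le\ v(s)\ \le\ 2+4\sum_{k\ge1}G(s,k).
\end{equation}
\end{prop}

\section{Comparison of the two variances}\label{sec:comp}

The following inequalities require no assumption on the dependence between the intervals.

\begin{prop}\label{comp}
For every $x\in[1,\infty]$, every integer $n\ge1$ and every $t>0$,
\begin{eqnarray}
w(n)&\le&\frac8n\int_0^{xn}\Big(1\wedge\frac ns\Big)^2v(s)\,\d s+4n^2\,\E_0(T-x)_+^2,\label{wv}\\
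v(t)&\le&40+\frac8t\sum_{1\le k\le xt}\Big(1\wedge\frac tk\Big)^2w(k)+32t^2\,\E_0\big[T^{-1}\1(T<1/x)\big].\label{vw}
\end{eqnarray}
For $x=\infty$ the last term in each line is absent.
\end{prop}

Taking $x=\infty$, we immediately obtain the following result.

\begin{cor}\label{below}
Let $0\le h<1/2$. Then $v(t)=O(t^{2h})$ if and only if $w(n)=O(n^{2h})$. In particular, if one of $H_N,H_T$ is smaller than $1/2$, then $H_N=H_T$.
\end{cor}

\begin{rem}
When $v(t)$ grows linearly, the integral in (\ref{wv}) is of order $n\log x$ for large $x$. So every dyadic time scale above $n$ may contribute a term of order $n$ to $w(n)$, until the tail of $F$ cuts these contributions off. The next section shows that this accumulation does occur.
\end{rem}

\section{Processes with a given interval law}\label{sec:main}

\subsection{Laws which force count dependence}

We say that $F$ is {\it in weak $L^2$} if $\sup_{y>0}y^2F(y,\infty)<\infty$.

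\begin{prop}\label{weak}
(i) If $F$ is not in weak $L^2$, then every process with interval law $F$ is LRcD.
\smallskip

\noi (ii) If $F$ is in weak $L^2$, then there is an ergodic process with interval law $F$ and $v(t)=O(t)$.
\end{prop}

Part (i) is elementary and is a slight sharpening of the implication $\kappa<2\Rightarrow$ LRcD of \cite{DRV}. The new statement is (ii). Applied to a law with $F(y,\infty)\sim cy^{-2}$, it answers the question of \cite{KS}.

\begin{cor}
There is an ergodic stationary point process with $\E_0T^2=\infty$ which is not LRcD.
\end{cor}

\subsection{Propagation of long memory}

\begin{prop}\label{dich}
Let $F$ have finite variance.
\smallskip

\noi (i) If the support of $F$ is bounded, then every LRiD process with interval law $F$ is LRcD. Otherwise, there is an ergodic process with interval law $F$ such that
$$
v(t)/t\ \text{ has a finite limit}\qquad\text{and}\qquad w(n)/n\to\infty .
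$$
(ii) If the support of $F$ is bounded away from zero, then every LRcD process with interval law $F$ is LRiD. Otherwise, there is an ergodic process with interval law $F$ such that
$$
w(n)/n\ \text{ has a finite limit}\qquad\text{and}\qquad v(t)/t\to\infty .
$$
\end{prop}

\begin{rem}
The ratios $v(t)/t$ and $w(n)/n$ are the indices of dispersion for counts and for intervals. Their limits agree under the usual regularity assumptions, see \cite{CL}. By Proposition~\ref{dich}, the convergence of one of them does not even imply that the other is bounded.
\end{rem}

\subsection{The possible Hurst indices}

In view of Corollary~\ref{below}, the indices can differ only if $d_N,d_T\ge0$. We use the convention $\infty\cdot0=0$.

\begin{prop}\label{region}
Let $F$ have finite positive variance and moment indices $\kappa\in[2,\infty]$, $\eta\in[0,\infty]$. A pair $(d_N,d_T)\in[0,1/2]^2$ is the pair of memory parameters of a process with interval law $F$ if and only if
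\begin{equation}\label{reg}
(\kappa-2)(d_T-d_N)_+\le d_N(1-2d_T)\qquad\text{and}\qquad(\eta-1)(d_N-d_T)_+\le d_T(1-2d_N).
\end{equation}
Every such pair is attained by an ergodic process.
\end{prop}

\begin{ex}
(a) If $\kappa=\eta=\infty$, as for lognormal intervals, then $H_N=H_T$ whatever the dependence.

\noi(b) If $\kappa=2$ and $\eta\le1$, then $(H_N,H_T)$ can be any point of $[1/2,1]^2$.

\noi(c) For exponential intervals we have $\kappa=\infty$, $\eta=1$, and (\ref{reg}) reduces to $d_T\le d_N$. Such a process can still be LRiD without being LRcD, by Proposition~\ref{dich}. In that case (\ref{wv}) with $x=\log n$ gives $w(n)=O(n\log\log n)$.
\end{ex}

\begin{rem}
As in \cite{DRV}, the Hurst indices are defined by upper limits. We do not claim that $v$ and $w$ are regularly varying in the examples of Proposition~\ref{region}.
\end{rem}

\section{Block processes}\label{sec:block}

\subsection{Definition and variance decomposition}

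A {\it block} is a finite nonempty sequence $B=(\tau_1,\dots,\tau_K)$ of positive numbers. Its duration is $\Lambda:=\tau_1+\dots+\tau_K$ and its {\it excess} is $\Delta:=\Lambda-K$. Let $\nu$ be a measure on blocks such that
\begin{equation}\label{marg}
\int\sum_{j=1}^K\delta_{\tau_j}\,\d\nu=F .
\end{equation}
Then $\int K\,\d\nu=\int\Lambda\,\d\nu=1$. Hence $\int\Delta\,\d\nu=0$ and the total mass $|\nu|$ is at most 1. The {\it block process} is the stationary version of the point process whose intervals are obtained by concatenating i.i.d.\ blocks with law $\nu/|\nu|$. It is regenerative and ergodic, and its interval law is $F$.

We use the standard description of stationary regenerative processes, see \cite{Th}. Under $\P$, the blocks $B_i$ start at times $s_i\in\R$, and the point at the end of each interval belongs to its block. Under $\P_0$, the block $B_i$ occupies the indices $r_i+1,\dots,r_i+K(B_i)$. For measurable $\phi\ge0$,
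\begin{equation}\label{camp}
\E\sum_i\phi(s_i,B_i)=\int\!\!\int_\R\phi(s,B)\,\d s\,\d\nu,\qquad
\E_0\sum_i\phi(r_i,B_i)=\int\sum_{r\in\Z}\phi(r,B)\,\d\nu .
\end{equation}
In both cases the blocks which start after 0 are i.i.d.\ and independent of the starting position of the first of them.

With a block $B$ we associate the functions
$$
g_B(s):=\Lambda-s-\#\{j:\tau_1+\dots+\tau_j>s\},\quad 0\le s<\Lambda,\qquad
f_B(r):=\sum_{j>r}(\tau_j-1),\quad 0\le r<K,
$$
extended by zero to $\R$ and $\Z$, respectively. Put
$$
a_B(t):=\int_\R\big(g_B(s+t)-g_B(s)\big)^2\d s,\qquad b_B(n):=\sum_{r\in\Z}\big(f_B(r+n)-f_B(r)\big)^2 .
$$
The following bounds come from a decomposition into a martingale and a coboundary, in the manner of Gordin \cite{G69}.

\begin{prop}\label{decomp}
If $\sigma^2:=\int\Delta^2\,\d\nu<\infty$, then
$$
\big(\sqrt{v(t)}-\sigma\sqrt t\big)^2\le2\int a_B(t)\,\d\nu,\qquad
\big(\sqrt{w(n)}-\sigma\sqrt n\big)^2\le2\int b_B(n)\,\d\nu .
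$$
\end{prop}

\subsection{Sparse and dense blocks}

Let $F\ne\delta_1$. Fix $\eps\in(0,1/2)$ such that both $J_-:=[\eps,1-\eps]$ and $J_+:=[1+\eps,1/\eps]$ have positive $F$-measure. Let $m\ge1$ be an integer, and let either $y>1$, $z\in J_-$, or $y<1$, $z\in J_+$. Denote by $B(y,m,z)$ the block which consists of $m$ copies of $y$, called the {\it run}, followed by
$$
m':=\lfloor m(y-1)/(1-z)\rfloor
$$
copies of $z$. The second part compensates the run, so that $|\Delta|\le|1-z|\le1/\eps$.

Let $x$ and $\ell$ be powers of two (1 is allowed), and let $L:=\ell x$. We use two kinds of blocks {\it of type} $(\ell,x)$.
\smallskip

\noi{\it Sparse blocks.} These are the blocks $B(y,\ell,z)$ with $y\in I(x)$, where $I(x):=[x,2x)$ for $x\ge2$ and $I(1):=J_+$. In this case we set
$$
J:=J_-,\qquad q(x):=F(I(x)),\qquad (U,W):=(v,w).
$$
{\it Dense blocks.} These are the blocks $B(y,L,z)$ with $x\ge2$ and $y\in I(x):=(1/(2x),1/x]$. In this case we set
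$$
J:=J_+,\qquad q(x):=F(I(x))/x,\qquad (U,W):=(w,v).
$$
Thus, a sparse run has $\ell$ points in a time of order $L$, and a dense run has $L$ points in a time of order $\ell$. The argument of $w$ is always understood to be an integer.

\begin{prop}\label{blocks}
(i) For $t\ge1$, a sparse block of type $(\ell,x)$ satisfies
\begin{equation}\label{ab}
a_B(t)\le CL(t\wedge L)^2,\qquad b_B(t)\le CL(t\wedge L)(tx\wedge L),
\end{equation}
where $C$ depends only on $\eps$. A dense block satisfies the same bounds with $a_B$ and $b_B$ interchanged.
\smallskip

\noi (ii) Let $F$ have finite positive variance, and fix one of the two kinds of blocks. Let $(\ell_i,x_i)$ be a sequence of types with $\ell_i\to\infty$ and $q(x_i)>0$, and put $L_i:=\ell_ix_i$. Let $\rho_i>0$ satisfy
\begin{equation}\label{budget}
\sum_i\frac{\rho_i\ell_i}{q(x_i)}\le c_0,\qquad\sum_i\rho_iL_i\le c_0,\qquad\text{where } c_0:=\eps^2F(J)/2 .
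\end{equation}
Then there is a block process with interval law $F$ and $\sigma^2<\infty$ such that, for $t\ge1$,
\begin{eqnarray}
\big(\sqrt{U(t)}-\sigma\sqrt t\big)^2&\le&o(t)+C\sum_i\rho_iL_i(t\wedge L_i)^2,\label{U1}\\
W(t)&\le&Ct+C\sum_i\rho_iL_i(t\wedge L_i)(tx_i\wedge L_i),\label{W1}\\
W(t)&\ge&ct\sum_{i:\ 2\ell_i\le t\le L_i/2}\rho_iL_i^2,\label{W3}
\end{eqnarray}
and, for all large $i$,
\begin{equation}\label{low}
U(L_i/2)\ge c\rho_iL_i^3,\qquad W(\ell_i/4)\ge c\rho_i\ell_iL_i^2 .
\end{equation}
\end{prop}

\begin{rem}
Suppose that $\rho_i$ is of order $L_i^{-2}$. Then blocks of type $(\ell_i,x_i)$ contribute a term of order one to $U(t)/t$ only when $t$ is of order $L_i$. They contribute such a term to $W(t)/t$ on the whole range $\ell_i\le t\le L_i$. If $x_i\to\infty$, many of these ranges can overlap, and this is the source of Proposition~\ref{dich}.
\end{rem}

\section{Application to the single-server queue}\label{sec:queue}

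Consider a first-come first-served queue with i.i.d.\ interarrival times $A_n>0$ and independent i.i.d.\ service times $Y_n>0$. Assume that $\E A_1=1$ and $\mu:=\E Y_1<1$. The stationary sojourn times satisfy $V_n=Y_n+(V_{n-1}-A_n)_+$, and the intervals between departures are
\begin{equation}\label{dep}
T_n=A_n+V_n-V_{n-1}=Y_n+(A_n-V_{n-1})_+ .
\end{equation}
The {\it output} is the stationary point process with this interval sequence. Long-range dependence of the outputs of classical queues with heavy-tailed input was studied in \cite{DV97,DV00}. The next proposition gives a criterion for arbitrary interarrival and service laws.

\begin{prop}\label{queue}
The output is LRcD if and only if
$$
\E A_1^2=\infty\qquad\text{or}\qquad\sup_{y>0}y^2\,\P(Y_1>y)=\infty .
$$
\end{prop}

\begin{ex}
Take a stable M/G/1 queue with $\P(Y_1>y)\sim cy^{-2}$. The intervals between departures have infinite variance, since $T_n\ge Y_n$, and yet $v(t)=O(t)$. A long service interrupts the output, and the customers who arrive meanwhile then leave at a faster but bounded rate, as in a sparse block. A long interarrival time is not compensated in this way, which explains why the two conditions are different.
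\end{ex}

\section{Appendix: proofs}\label{sec:app}

We repeatedly use the fact that, for an integer $Z\ge0$,
\begin{equation}\label{tri}
Z^2/2\ \le\ 1+2+\dots+Z\ \le\ Z^2 .
\end{equation}

\noi{\it Proof of Proposition~\ref{ident}.}
Exactly $(N(s)-k)_+$ points $u\in(0,s]$ are followed by at least $k$ points in $(u,s]$. By the Campbell formula, their expected number is $\int_0^s\P_0(S_k\le s-u)\,\d u=\E_0(s-S_k)_+$. This is the first identity in (\ref{PK}). The second follows from it because $\E(N(s)-k)=s-k=\E_0(s-S_k)$.

The first relation in (\ref{lines}) holds since $\int_0^k(s-S_k)_+\d s=(k-S_k)_+^2/2$ and $\int_k^\infty(S_k-s)_+\d s=(S_k-k)_+^2/2$. For the second, put
$$
Z:=\big(N(s)-\lfloor s\rfloor-1\big)_++\big(\lfloor s\rfloor-N(s)\big)_+ .
$$
At most one of the two terms is nonzero, and $|N(s)-s|-1\le Z\le|N(s)-s|$. By (\ref{PK}), $\sum_kG(s,k)=\E(1+\dots+Z)$. Now (\ref{tri}) gives $\sum_kG(s,k)\le v(s)$ and $v(s)\le2+2\E Z^2\le2+4\sum_kG(s,k)$. \hfill$\Box$

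\bigskip

\noi{\it Proof of Proposition~\ref{comp}.}
By stationarity, $v(t)\le2v(s)+2v(t-s)$ and $w(n)\le2w(k)+2w(n-k)$, with $w(0):=0$. Average these inequalities over $s\in[0,t]$ and $k\in\{0,\dots,n\}$, and apply (\ref{lines}). This yields
\begin{equation}\label{avg}
w(n)\le\frac8n\sum_{k=1}^n\int_0^\infty G(s,k)\,\d s,\qquad
v(t)\le8+\frac{16}t\sum_{k\ge1}\int_0^tG(s,k)\,\d s .
\end{equation}

Consider (\ref{wv}). For $s\le n$ we have $\sum_{k\le n}G(s,k)\le v(s)$. For $s>n$, relations (\ref{PK}) and (\ref{tri}) give
$$
\sum_{k\le n}G(s,k)\le\E\big(n-N(s)\big)_+^2\le(n/s)^2v(s),
$$
because $n-N(s)\le(n/s)(s-N(s))$. We use these bounds for $s\le xn$. For the remaining range and $k\le n$, Jensen's inequality gives
$$
2\int_{xn}^\infty G(s,k)\,\d s=\E_0(S_k-xn)_+^2\le\E_0(S_n-xn)_+^2\le n^2\,\E_0(T-x)_+^2 .
$$
Substitution in (\ref{avg}) proves (\ref{wv}).

Consider (\ref{vw}). For $k\le t$ we have $\int_0^tG(s,k)\,\d s\le w(k)/2$. For $k>t$,
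$$
\int_0^tG(s,k)\,\d s=\tfrac12\E_0(t-S_k)_+^2\le\tfrac12(t/k)^2w(k).
$$
We use these bounds for $k\le xt$. For $s\le t$, relations (\ref{PK}) and (\ref{tri}) give $\sum_{k>xt}G(s,k)\le\E(N(t)-xt)_+^2$. Let $T(u)$ be the length of the interval which covers the time $u$. The window $(0,t]$ contains at least $N(t)-1$ complete intervals, so that $N(t)\le1+\int_0^t\d u/T(u)$. By Jensen's inequality and the inversion formula,
$$
\E\big(N(t)-xt\big)_+^2\le2+2t^2\,\E\big(T(0)^{-1}-x\big)_+^2
=2+2t^2\,\E_0\big[T(T^{-1}-x)_+^2\big].
$$
The last expectation is at most $\E_0[T^{-1}\1(T<1/x)]$, and (\ref{vw}) follows from (\ref{avg}). \hfill$\Box$

\bigskip

\noi{\it Proof of Proposition~\ref{decomp}.}
For the block $B_i$, the number of its points in $(-\infty,t]$ minus the time it occupies in $(-\infty,t]$ equals $-\Delta(B_i)\1(s_i\le t)+g_{B_i}(t-s_i)$. Therefore
$$
N(t)-t=-\sum_{0<s_i\le t}\Delta(B_i)+\sum_i\big(g_{B_i}(t-s_i)-g_{B_i}(-s_i)\big).
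$$
Number the blocks starting after 0 by $i=1,2,\dots$. Their excesses are i.i.d.\ with mean zero and variance $\sigma^2/|\nu|$, and the event $\{s_i\le t\}$ is independent of $B_i,B_{i+1},\dots$. The expected number of $s_i$ in $(0,t]$ is $t|\nu|$. By Wald's second identity, the first sum has second moment $\sigma^2t$. The second sum has at most two nonzero terms, so by (\ref{camp}) its second moment is at most $2\int a_B(t)\,\d\nu$. The bound for $v$ now follows from the triangle inequality in $L^2$. The same argument applies to
$$
S_n-n=\sum_{0<r_i\le n}\Delta(B_i)-\sum_i\big(f_{B_i}(n-r_i)-f_{B_i}(-r_i)\big),
$$
and gives the bound for $w$. \hfill$\Box$

\bigskip

\noi{\it Proof of Proposition~\ref{blocks}.}
(i) For both kinds of blocks, $m'\le L/\eps^2$ and $K+\Lambda\le CL$. The function $g_B$ has a jump $\Delta$ at 0, slope $-1$ on $(0,\Lambda)$, and a unit jump at each point of the block. The successive differences of $f_B$ are $\Delta,1-\tau_1,\dots,1-\tau_K$. Hence both functions have supremum norm, total variation and size of support at most $CL$. Consequently, for $t\ge1$,
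\begin{equation}\label{L1}
\int_\R|g_B(s+t)-g_B(s)|\,\d s\le CL(t\wedge L),\qquad\sum_r|f_B(r+t)-f_B(r)|\le CL(t\wedge L).
\end{equation}
In a sparse block all intervals lie in $[\eps,x/\eps]$. Hence the increments of $g_B$ and $f_B$ at lag $t$ are bounded by $C(t\wedge L)$ and $C(tx\wedge L)$, respectively. In a dense block all intervals lie in $[1/(2x),1/\eps]$, and these two bounds are interchanged. Multiplying them by (\ref{L1}) proves (i).

We also need the blocks $B=(y)$ with a single interval. Here $b_B(n)=2(y-1)^2$, and the supremum norm and total variation of $g_B$ are at most $2(1+y)$. So $a_B(t)\le C(1+y^2)t$, and $a_B(t)$ is bounded in $t$ for fixed $y$. By dominated convergence, for any finite measure $F'$ with finite second moment,
\begin{equation}\label{single}
\int\big(a_{(y)}(t)+b_{(y)}(\lfloor t\rfloor)\big)\,F'(\d y)\ \text{ is at most $Ct$ for $t\ge1$, and is $o(t)$ as $t\to\infty$.}
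\end{equation}

(ii) For each $i$, put mass $\rho_i$ on the blocks of type $(\ell_i,x_i)$, with $y$ and $z$ independent and distributed according to $F(\cdot\,|I(x_i))$ and $F(\cdot\,|J)$. For both kinds, the runs of these blocks contribute at most $(\rho_i\ell_i/q(x_i))F$ to the left-hand side of (\ref{marg}). Their compensating parts contribute at most $\rho_iL_i\eps^{-2}F/F(J)$. By (\ref{budget}), the sum of all contributions has the form $F-F'$, where $0\le F'\le F$. Assign the measure $F'$ to the blocks with a single interval. Then (\ref{marg}) holds, and $\sigma^2\le\eps^{-2}+\int(y-1)^2F(\d y)<\infty$. The upper bounds (\ref{U1}) and (\ref{W1}) follow from Proposition~\ref{decomp}, part (i) and (\ref{single}).

For the lower bounds, call the blocks constructed for the index $i$ the $i$-blocks. All probabilities and expectations below are computed from (\ref{camp}).

{\it Sparse blocks.} A run of an $i$-block lasts at least $L_i$, and its intervals satisfy $y\ge\max(x_i,1+\eps)$. With $\P$-probability at least $\rho_iL_i/2$, the window $(0,L_i/2]$ lies inside such a run. On this event $N(L_i/2)\le L_i/(2+2\eps)+1$, which gives the first bound in (\ref{low}). With $\P_0$-probability at least $\rho_i\ell_i/2$, the intervals $T_1,\dots,T_{\ell_i/4}$ belong to such a run. On this event $S_{\ell_i/4}-\ell_i/4=\ell_i(y-1)/4\ge cL_i$, which gives the second bound.

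Next, let $M_i$ be the number of runs of $i$-blocks contained in the indices $1,\dots,t$. Then $S_t\ge\sum_iM_iL_i$, and $\E_0M_i\ge\rho_it/2$ if $2\ell_i\le t$. The function $u\mapsto(u-t)_+^2$ is convex and vanishes at 0, so it is superadditive on $[0,\infty)$. Hence
$$
w(t)\ge\E_0(S_t-t)_+^2\ge\sum_i(L_i-t)_+^2\,\E_0M_i ,
$$
and (\ref{W3}) follows.

{\it Dense blocks.} A run of an $i$-block has $L_i$ intervals of length $y\le1/x_i\le1/2$, and its duration lies in $(\ell_i/2,\ell_i]$. With $\P_0$-probability at least $\rho_iL_i/2$, the intervals $T_1,\dots,T_{L_i/2}$ belong to such a run, and then $L_i/2-S_{L_i/2}\ge L_i/4$. With $\P$-probability at least $\rho_i\ell_i/4$, the window $(0,\ell_i/4]$ lies inside such a run, and then $N(\ell_i/4)-\ell_i/4\ge L_i/8-1$. This proves (\ref{low}). Finally, let $M_i$ be the number of runs of $i$-blocks contained in $(0,t]$. Then $N(t)\ge\sum_iM_iL_i$, and $\E M_i\ge\rho_it/2$ if $2\ell_i\le t$. So (\ref{W3}) follows as before. \hfill$\Box$

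\bigskip

\noi{\it Proof of Proposition~\ref{weak}.}
(i) By (\ref{PK}) with $k=1$, $\P(N(t)=0)=\E_0(T-t)_+\ge tF(2t,\infty)$. Hence
$$
v(t)/t\ge t\,\P(N(t)=0)\ge t^2F(2t,\infty).
$$

(ii) If $F=\delta_1$, take the randomly shifted lattice. Otherwise, choose $y_0\ge2$ so large that $\int_{[y_0,\infty)}y\,F(\d y)\le\eps F(J_-)$. Put the measure $\1(y\ge y_0)F(\d y)F(\d z\,|J_-)$ on the blocks $B(y,1,z)$. In (\ref{marg}), the runs contribute exactly the restriction of $F$ to $[y_0,\infty)$. Since $m'\le y/\eps$, the compensating parts contribute at most the restriction of $F$ to $J_-$. The remainder $F'$ is therefore a nonnegative measure on $(0,y_0)$, and we assign it to the blocks with a single interval.

All excesses are now bounded, so $\sigma^2<\infty$. The block $B(y,1,z)$ is sparse of type $(1,x)$ with $x\le y<2x$. By Proposition~\ref{decomp}, (\ref{ab}) and (\ref{single}), for $t\ge1$,
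$$
v(t)\le Ct+C\int y\,(t\wedge y)^2F(\d y)
=Ct+C\Big(\int_0^t3u^2F(u,\infty)\,\d u+t^2\int_t^\infty F(u,\infty)\,\d u\Big).
$$
The right-hand side is $O(t)$ because $F(u,\infty)\le Cu^{-2}$. \hfill$\Box$

\bigskip

\noi{\it Proof of Proposition~\ref{dich}.}
If $T\le x$ a.s.\ for a finite $x\ge1$, then (\ref{wv}) shows that $v(t)=O(t)$ implies $w(n)=O(n)$. If $T\ge1/x$ a.s., then (\ref{vw}) gives the converse implication. This proves the first statements of (i) and (ii).

For the examples, use sparse blocks in (i) and dense blocks in (ii). In both cases $q(x)>0$ for infinitely many powers of two $x$. For large $i$, let $x_i=2^{m_i}$ be the largest power of two in $[2,2^{i/2}]$ with $q(x_i)\ge2^{-i/2}$. The sequence $m_i$ is nondecreasing, tends to infinity, and satisfies $m_i\le i/2$. For $i\ge i_0$ put
$$
L_i:=2^i,\qquad\ell_i:=2^{i-m_i},\qquad\rho_i:=4^{-i}\,m_{\lfloor i/2\rfloor}^{-1/2}.
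$$
Then $\rho_i\ell_i/q(x_i)\le2^{-i/2}$ and $\rho_iL_i\le2^{-i}$, so (\ref{budget}) holds if $i_0$ is large. We apply Proposition~\ref{blocks} (ii).

The sum in (\ref{U1}) equals $\sum_im_{\lfloor i/2\rfloor}^{-1/2}\,2^{-i}(t\wedge2^i)^2$. It is $o(t)$, since $\sum_i2^{-i}(t\wedge2^i)^2\le Ct$, each term is bounded in $t$, and $m_i\to\infty$. Hence $U(t)/t\to\sigma^2$. Also, $W(1)\le C+C\sum_i\rho_iL_ix_i<\infty$ by (\ref{W1}).

Let $2^{r-1}<t\le2^r$ with $r$ large, and let $r+1\le i\le r-2+m_r$. Then $L_i/2\ge t$ and $2\ell_i\le2^{r-1}<t$. Moreover $\lfloor i/2\rfloor\le r$, so $\rho_iL_i^2\ge m_r^{-1/2}$. By (\ref{W3}),
$$
W(t)/t\ \ge\ c\,(m_r-2)\,m_r^{-1/2}\ \to\ \infty .
$$
\hfill$\Box$

\bigskip

\noi{\it Proof of Proposition~\ref{region}.}
{\it Necessity.} The first inequality in (\ref{reg}) is trivial unless $d_T>d_N$ and $\kappa>2$. In that case take $d\in(d_N,d_T)$ and $p\in(2,\kappa)$. Since $v(s)\le C(1+s)^{1+2d}$ and $\E_0(T-x)_+^2\le x^{2-p}\E_0T^p$, inequality (\ref{wv}) gives
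$$
w(n)\le Cn(xn)^{2d}+Cn^2x^{2-p},\qquad x\ge1 .
$$
The choice $x=n^{(1-2d)/(p-2+2d)}$ yields $d_T\le d(p-1)/(p-2+2d)$. This is equivalent to
$$
(p-2)(d_T-d)\le d(1-2d_T).
$$
Letting $d\downarrow d_N$ and $p\uparrow\kappa$, we obtain the first inequality. The second is obtained in the same way from (\ref{vw}), with $p\in(2,\eta+1)$ and the bound $\E_0[T^{-1}\1(T<1/x)]\le x^{2-p}\,\E_0T^{-(p-1)}$.
\smallskip

{\it Sufficiency.} Let $(d_N,d_T)$ satisfy (\ref{reg}), and put $d:=\min(d_N,d_T)$, $D:=\max(d_N,d_T)$. If $D=0$, take i.i.d.\ intervals. Then $v(t)\sim\sigma^2t$ and $w(n)=\sigma^2n$ with $\sigma^2>0$, by Proposition~\ref{decomp} and (\ref{single}).

Let $D>0$. Use sparse blocks if $d_T\ge d_N$, and dense blocks otherwise. We have to make the Hurst indices of $U$ and $W$ equal to $1/2+d$ and $1/2+D$, respectively. Below we choose types $(\ell_i,x_i)$ with $\ell_i\ge2^{i^2}$ and numbers $\delta_i\in[d,D]$ with $\delta_i\to d$. Given these, put
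\begin{equation}\label{rho}
\theta_i:=c_02^{-i},\qquad\rho_i:=\theta_iL_i^{-2}\min\big\{L_i^{2\delta_i},\ \ell_i^{2D},\ \ell_ix_i^2q(x_i)\big\},\qquad i\ge1 .
\end{equation}
The third entry of the minimum gives $\rho_i\ell_i/q(x_i)\le\theta_i$, and the first gives $\rho_iL_i\le\theta_i$. So (\ref{budget}) holds. The first and second entries also give
\begin{eqnarray*}
\rho_iL_i(t\wedge L_i)^2&\le&\theta_i(t\wedge L_i)^{1+2\delta_i},\\
\rho_iL_i(t\wedge L_i)(tx_i\wedge L_i)&\le&\theta_i\,\ell_i^{2D}\,t\,\big(1\wedge(t/\ell_i)\big)\ \le\ \theta_i\,t^{1+2D}.
\end{eqnarray*}
By (\ref{U1}) and (\ref{W1}), $U(t)=O(t^{1+2\delta})$ for every $\delta>d$, and $W(t)=O(t^{1+2D})$. In view of (\ref{low}), it remains to arrange that
\begin{equation}\label{goal}
\rho_iL_i^2\ge\ell_i^{2D-o(1)}\qquad\text{and}\qquad\rho_iL_i^2\ge L_i^{2d-o(1)},\qquad i\to\infty .
\end{equation}
Note that $\theta_i=\ell_i^{-o(1)}$.

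If $d=D$, take $x_i=1$, $\ell_i=2^{i^2}$ and $\delta_i=d$. The minimum in (\ref{rho}) is at least $q(1)\ell_i^{2d}$, and (\ref{goal}) holds.

Let $d<D$. Put $\kappa':=\kappa$ for sparse blocks and $\kappa':=\max(\eta+1,2)$ for dense blocks. By (\ref{reg}), $\kappa'<\infty$ and $(\kappa'-2)(D-d)\le d(1-2D)$. By the definitions of $\kappa$, $\eta$ and $q$, the sum of $x^pq(x)$ over the powers of two diverges for every $p>\kappa'$. Hence, for every $\gamma>0$, the inequality $q(x)\ge x^{-\kappa'-\gamma}$ holds for infinitely many $x$. Put
$$
\delta_i:=d+\frac{D-d}{i+1},\qquad\beta_i:=\frac{\delta_i}{D-\delta_i}>0 .
$$
Since $\delta_i>d$, we have $\kappa'-2\le\beta_i(1-2D)$. Choose $x_i$ with $q(x_i)\ge x_i^{-\kappa'-\beta_i/i}$ and $x_i^{\beta_i}\ge2^{i^2+1}$, and let $\ell_i$ be the power of two in $(x_i^{\beta_i}/2,\,x_i^{\beta_i}]$. As $\delta_i(1+\beta_i)=D\beta_i$, both $L_i^{2\delta_i}$ and $\ell_i^{2D}$ lie between $x_i^{2D\beta_i}/2$ and $x_i^{2D\beta_i}$. Furthermore,
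$$
\ell_ix_i^2q(x_i)\ \ge\ \tfrac12\,x_i^{\beta_i+2-\kappa'-\beta_i/i}\ \ge\ \tfrac12\,x_i^{2D\beta_i-\beta_i/i}\ \ge\ \tfrac14\,\ell_i^{-1/i}\,x_i^{2D\beta_i}.
$$
Therefore $\rho_iL_i^2\ge\frac14\theta_i\,\ell_i^{-1/i}\max\{\ell_i^{2D},L_i^{2\delta_i}\}$. This implies (\ref{goal}), because $\ell_i\le L_i$ and $\delta_i>d$. \hfill$\Box$

\bigskip

\noi{\it Proof of Proposition~\ref{queue}.}
The sequences $A_n,Y_n,V_n$ are considered under $\P_0$. Put $\alpha_k:=\sum_{j=1}^k(A_j-1)$ and $\Sigma_k:=Y_1+\dots+Y_k$. By (\ref{dep}),
$$
S_k-k=\alpha_k+V_k-V_0,\qquad S_k\ge\Sigma_k,\qquad V_k-V_0\le\Sigma_k ,
$$
and $V_0$ is independent of $\alpha_k$. The sequence $T_n$ is ergodic and integrable, and $S_k/k\to1$ in probability, so $\E_0T=1$. Chernoff's bound for nonnegative variables gives
\begin{equation}\label{chern}
\P_0(S_k\le\mu k/2)\le\P_0(\Sigma_k\le\mu k/2)\le e^{-ck}.
\end{equation}
In particular, $v(1)<\infty$ by (\ref{lines}).

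If $\sup_yy^2\P_0(Y_1>y)=\infty$, the output is LRcD by Proposition~\ref{weak} (i), since $T_1\ge Y_1$.

Suppose that $\E_0A_1^2=\infty$, and choose $M$ with $\P_0(V_0\le M)\ge1/2$. By (\ref{PK}),
$$
\sqrt{v(n)}\ \ge\ \E|N(n)-n|\ =\ 2\E_0(S_n-n)_+\ \ge\ \E_0(\alpha_n-M)_+\ \ge\ \tfrac12\E_0|\alpha_n|-M .
$$
Let $X_j:=A_j-A_j'$, where $\{A_j'\}$ is an independent copy of $\{A_j\}$. The $X_j$ are symmetric, so for every $b>0$ conditional Jensen's inequality gives
$$
2\E_0|\alpha_n|\ \ge\ \E_0\Big|\sum_{j\le n}X_j\Big|\ \ge\ \E_0\Big|\sum_{j\le n}X_j\1(|X_j|\le b)\Big|.
$$
By the central limit theorem and Fatou's lemma, $\liminf_n n^{-1/2}\E_0|\alpha_n|\ge c\,(\E_0[X_1^2\1(|X_1|\le b)])^{1/2}$ with an absolute constant $c$. Letting $b\to\infty$, we obtain $v(n)/n\to\infty$.

Finally, suppose that $\E_0A_1^2<\infty$ and $\P_0(Y_1>y)\le C_1y^{-2}$ for all $y>0$. We claim that
\begin{equation}\label{Vtail}
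\P_0(V_0>y)\le C/y,\qquad y>0 .
\end{equation}
We use the theorem of Pakes \cite{P75} and Veraverbeke \cite{V77}, see \cite[Chapter X.9]{As}: in a stable GI/GI/1 queue whose service time $Y$ has a regularly varying tail of index less than $-1$, the tail at $y$ of the stationary waiting time is asymptotic to $(\E A-\E Y)^{-1}\int_y^\infty\P(Y>u)\,\d u$. Replace $Y_1$ by the stochastically larger variable with tail $\max\{\P_0(Y_1>y),\,C_1\max(y,y_0)^{-2}\}$. This tail equals $C_1y^{-2}$ for $y\ge y_0$, and the mean is at most $\mu+2C_1/y_0<1$ if $y_0$ is large. Waiting times increase with the service times, and $V_0$ is the sum of a waiting time and a service time. This proves (\ref{Vtail}).

By (\ref{avg}), it suffices to show that $\sum_k\int_0^tG(s,k)\,\d s\le Ct^2$ for $t\ge2$. The part $s<k$ of this expression equals $\frac12\sum_k\E_0\big((t\wedge k)-S_k\big)_+^2$. Since $(k-S_k)_+\le|\alpha_k|+(V_0\wedge k)$, the $k$th term is at most $Ck$ by (\ref{Vtail}). For $k>2t/\mu$ it is at most $t^2e^{-ck}$ by (\ref{chern}). So this part is $O(t^2)$.

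The part $s\ge k$ involves only $k\le t$. Put $\psi(u):=u\,(u\wedge t)$ and $R_k:=V_k\wedge\Sigma_k$. We have $(S_k-k)_+\le|\alpha_k|+R_k$ and $\psi(u+u')\le4\psi(u)+4\psi(u')$. Hence
$$
\int_k^tG(s,k)\,\d s\ \le\ \E_0\psi\big((S_k-k)_+\big)\ \le\ 4\E_0\alpha_k^2+4\E_0(V_k\wedge2t)^2+4t\,\E_0(\Sigma_k-2t)_+ .
$$
The first two terms are $O(t)$, the second by (\ref{Vtail}). For the third, let $\xi:=\sum_{j\le k}\big(Y_j\wedge t-\E_0(Y_j\wedge t)\big)$. Since $k\mu\le t$,
$$
\E_0(\Sigma_k-2t)_+\ \le\ k\,\E_0(Y_1-t)_++\E_0(\xi-t)_+\ \le\ C+t^{-3}\,\E_0\xi^4 .
$$
Moreover,
$$
\E_0\xi^4\le Ck\,\E_0(Y_1\wedge t)^4+Ck^2\big(\E_0(Y_1\wedge t)^2\big)^2\le Ct^3+Ct^2\log^2t\le Ct^3 .
$$
Thus $\int_k^tG(s,k)\,\d s\le Ct$ uniformly in $k\le t$. Summing over $k$, we conclude that $v(t)=O(t)$. \hfill$\Box$

\end{document}
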